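\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theo]{Problem}
\newtheorem{rema}[theo]{Remark}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Mat{\mathrm{M}}
\def\Hom{\mathrm{Hom}}
\def\N{\mathrm{N}}
\def\diag{\mathrm{diag}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\s{\sigma}
\def\e{\varepsilon}
\def\w{\widetilde}
\def\Ss{\mathscr{S}}
\def\aa{\mathfrak{a}}

\title[Distinguished representations of metaplectic covers]
{Representations of metaplectic covers of $\GL_r(E)$ distinguished by a Galois involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 11F70}
\keywords{Covering group, Distinguished representation, Hilbert symbol, Multiplicity one, Shimura lift}

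\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and $\w G$ be an $n$-fold Kazhdan--Patterson cover of $\GL_r(E)$. Assume that the non-trivial automorphism of $E/F$ inverts the $n$th roots of unity. For $r\geq2$, this is exactly the condition for $\w G$ to split over $H=\GL_r(F)$. We prove that the space of $H$-invariant linear forms on an irreducible genuine representation of $\w G$ has dimension at most $1$. We prove that a discrete series representation has such a form if and only if its central character allows it and the Langlands parameter of its Shimura lift is conjugate-orthogonal. We then classify the distinguished standard modules. There is no other restriction on $n$, $r$ or $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $n,r\geq1$ be integers, $F$ be a finite extension of $\QQ_p$ and $E$ be a quadratic extension of $F$, with non-trivial automorphism $\s$. Suppose that the group $\mu$ of $n$th roots of unity in $E$ has order $n$. Put $G=\GL_r(E)$ and $H=\GL_r(F)$, and let $\w G$ be one of the central extensions of $G$ by $\mu$ constructed by Kazhdan and Patterson \cite{KP1}. When $r\geq2$, it splits over $H$ if and only if
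\begin{equation}\label{inv}
\s(\zeta)=\zeta^{-1},\qquad \zeta\in\mu
\end{equation}
(see paragraph \ref{lifts}). \emph{We assume \eqref{inv} throughout.} This is automatic for $n=2$. For any $n\geq3$, it holds at the non-split finite places of the $n$th cyclotomic field over its maximal real subfield.

The group $H$ then lifts naturally to a subgroup of $\w G$, and $\s$ lifts to an involution of $\w G$. For a representation $\pi$ of $\w G$, put
\[
m(\pi)=\dim\Hom_H(\pi,\CC)
\]
and call $\pi$ \emph{distinguished} if $m(\pi)\neq0$. Flicker and Kazhdan \cite{FK} attach to a genuine discrete series representation of $\w G$ a discrete series representation of $G$, its \emph{Shimura lift}. The local problem of Flicker and Rallis thus makes sense on $\w G$.

\begin{prob}\label{problem}
Is $m(\pi)\leq1$ for all irreducible genuine $\pi$? Which discrete series representations, and more generally which standard modules, are distinguished? Can this be read from the Shimura lift?
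\end{prob}

\subsection{}
For $n=1$ the answers are known. Flicker \cite{Fl} proves that $m(\pi)\leq1$, and that a distinguished irreducible $\pi$ satisfies $\pi^\s\simeq\pi^\vee$. By work of Kable \cite{Ka}, Anandavardhanan--Kable--Tandon \cite{AKT} and Anandavardhanan--Rajan \cite{AR}, a discrete series representation is distinguished if and only if its Langlands parameter is conjugate-orthogonal. Matringe \cite{Ma} classifies the distinguished generic representations, and Gurevich \cite{Gu} studies standard modules. Beuzart-Plessis \cite{BP} expresses the multiplicity of a discrete series representation as an integral of its character, for any Galois pair of linear groups.

For $n>1$, the results known to us concern the case $n=r=2$. Patel \cite{Pa} studies restriction from the double cover of $\GL_2(E)$ to $\GL_2(F)$. Lu \cite{Lu} uses the theta correspondence to compute the $\SL_2(F)$-invariant forms on representations of the double cover of $\SL_2(E)$. He also makes a conjecture for metaplectic symplectic groups, and points out how little is known about distinction on covering groups.

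Two tools of the linear theory are missing on $\w G$. Whittaker models are not unique, so the usual theory of Asai integrals does not apply. For $n>2$, transpose-inverse no longer sends a genuine representation to its contragredient.

\subsection{}
In this article we solve Problem \ref{problem} for all Kazhdan--Patterson covers satisfying \eqref{inv}, including those for which $p$ divides $n$.

\begin{theo}\label{A}
Let $\pi$ be an irreducible genuine representation of $\w G$. Then $m(\pi)\leq1$. If $\pi$ is distinguished, then $\pi^\s\simeq\pi^\vee$.
\end{theo}

The centre of $\w G$ is the preimage of a subgroup $Z$ of $E^\times$. Put $Z_0=Z\cap F^\times$, a subgroup of $H$.

\begin{theo}\label{B}
Let $\pi$ be a genuine discrete series representation of $\w G$, with Shimura lift $\Pi$. Then $\pi$ is distinguished if and only if $Z_0$ acts trivially on $\pi$ and $\Pi$ is distinguished. The second condition means that the Langlands parameter of $\Pi$ is conjugate-orthogonal.
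\end{theo}

Now let $P$ be the upper triangular parabolic subgroup with Levi factor $M=\GL_{r_1}(E)\times\dots\times\GL_{r_k}(E)$, and let $\delta$ be a genuine discrete series representation of $\w M$. It has components $\delta_1,\dots,\delta_k$, which are discrete series representations of the covers of the blocks (paragraph \ref{components}). They are defined up to twisting by characters of order dividing $n$, an equivalence that we denote by $\sim$. The normalized induced representation $i_P(\delta)$ is called a \emph{standard module} if the real exponents of $\delta_1,\dots,\delta_k$ are non-increasing.

\begin{theo}\label{C}
A standard module $i_P(\delta)$ is distinguished if and only if $Z_0$ acts trivially on it and there is an involution $\iota$ of $\{1,\dots,k\}$ such that:
\begin{enumerate}
\item if $\iota(i)\neq i$, then $\delta_{\iota(i)}\sim(\delta_i^\s)^\vee$;
\item if $\iota(i)=i$, then $\delta_i\sim\delta_i'$ for some distinguished $\delta_i'$.
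\end{enumerate}
\end{theo}

Condition (2) holds exactly when the Shimura lift of $\delta_i$ is distinguished and $F^\times\cap E^{\times n}$ acts trivially on $\delta_i$ (Corollary \ref{twist}). Because of this last requirement, Theorem \ref{B} does not extend word for word beyond the discrete series (Remark \ref{counter}).

\subsection{}
Let us describe the proofs. As in \cite{Fl}, the anti-involution $g\mapsto\s(g)^{-1}$ preserves every $(H,H)$-double coset of $G$. On the cover, it acts by a sign on each double coset that supports a genuine invariant distribution. Section \ref{secsign} expresses this sign through Hilbert symbols on a $\s$-stable commutative algebra, and shows that it is always $1$. This gives multiplicity one for unitary representations of $\s$-stable Levi subgroups. In Section \ref{secmult}, a positivity argument on exponents and the Langlands classification then give Theorem \ref{A}.

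Section \ref{secint} extends the integral formula of \cite{BP} to $\w G$. We follow the general plan of that paper, which goes back to Arthur's local trace formula \cite{Ar2}, but we truncate by norms of exterior powers. This allows a direct proof that does not use the local trace formula for covers. Section \ref{secshim} compares the formulas for $\w G$ and $G$ and proves Theorem \ref{B}. Section \ref{secstd} proves Theorem \ref{C}. Theorems \ref{A}, \ref{C} and \ref{formula} do not depend on \cite{FK}.

\section{Notation}

\subsection{}
We write $|\cdot|$ for the normalized absolute value of $E$. If $L$ is a finite product of finite extensions of $E$, we write $(\,,\,)_L$ for the product of the $n$th Hilbert symbols of its factors. This is a perfect pairing on $L^\times/L^{\times n}$ with values in $\mu$. It commutes with field isomorphisms, and $(e,y)_L=(e,\N_{L/E}y)_E$ for $e\in E^\times$.

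\subsection{}
Fix $c\in\ZZ$ and put $b=1+2c$. The group $\w G$ is $G\times\mu$ with the law given by the cocycle
\[
\beta(g,g')=\beta_0(g,g')\,(\det g,\det g')_E^c,
\]
where $\beta_0$ is the cocycle of \cite{BLS}. The latter is the image under the Hilbert symbol of a cocycle with values in $K_2(E)$, whose construction is functorial in the field. It is trivial for $r=1$, and on block diagonal matrices
\begin{equation}\label{block}
\beta_0(\diag(g_i),\diag(g_i'))=\prod_i\beta_0(g_i,g_i')\prod_{i<j}(\det g_i,\det g_j')_E.
\end{equation}

We write $\w X$ for the preimage of $X\subseteq G$, and $\w g$ for any lift of $g\in G$. Unipotent subgroups lift uniquely, and we identify them with their lifts. If $x,y\in G$ commute, put $[x,y]=\w x\w y\w x^{-1}\w y^{-1}\in\mu$. For a maximal \'etale subalgebra $L$ of $\Mat_r(E)$, one has \cite[\S0.1]{KP1}
\begin{equation}\label{comm}
[x,y]=(\det x,\det y)_E^{b}\,(x,y)_L^{-1},\qquad x,y\in L^\times.
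\end{equation}
The centre of $\w G$ is $\w Z$, where $Z=\{z\in E^\times: z^{rb-1}\in E^{\times n}\}$.

\subsection{}
Representations are smooth and complex. A representation is \emph{genuine} if $\mu$ acts by a fixed embedding into $\CC^\times$. A \emph{discrete series representation} is an irreducible essentially square-integrable one. We write $\omega_\pi$ for the central character of $\pi$, and $\pi^\s=\pi\circ\s$.

We use the following general results on finite central extensions: Casselman's criteria and the Langlands classification \cite{BJ}, the Bernstein decomposition \cite{BD}, the basic properties of square-integrable matrix coefficients, and the local constancy of the character $\Theta_\pi$ on regular semisimple elements \cite{Li}.

For $t\in G$ regular semisimple, $\Delta(t)$ is the square root of the absolute value of its Weyl discriminant. If $t\in H$, then $\Delta(t)$ is also the Jacobian in the Weyl integration formula of $H$.

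\section{Preliminaries on the Galois involution}\label{secsign}

In this section we lift $\s$ and $H$ to the cover, and compute the sign on which multiplicity one depends.

\subsection{}
Let $K$ be a finite extension of $F$. Put $L=K\otimes_FE$, and let $L^1$ be the kernel of $\N_{L/K}$. By Hilbert's Theorem 90, the map $\partial(x)=x/\s(x)$ identifies $L^\times/K^\times$ with $L^1$.

\begin{lemm}\label{hilbert}
\begin{enumerate}
\item The orthogonal of $K^\times$ for $(\,,\,)_L$ is $K^\times L^{\times n}$.
\item If $x\in L^\times$ and $x^j\in K^\times L^{\times n}$, then $x\in K^\times L^{\times m}$, where $m=n/\gcd(n,j)$.
\item The $n$-torsion subgroup of $L^1$ is $\mu$.
\item If $n$ divides $2j$, then $(x,\s x)_L^j=1$ for all $x\in L^\times$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{inv}, $\mu\subseteq L^1$. If $L$ is a field, $L^1$ is the product of a finite cyclic group and $\ZZ_p^{[K:\QQ_p]}$. Otherwise $L^1\simeq K^\times$, and there is one more factor $\ZZ$. This proves (3). It also shows that $L^\times/K^\times L^{\times n}$ is a projective $\ZZ/n\ZZ$-module, which proves (2). The order of this module is the square root of that of $L^\times/L^{\times n}$. For (1), it therefore suffices to show that $(x,y)_L=1$ for $x,y\in K^\times$.

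If $L\simeq K\times K$, the symbols of the two factors are inverse to each other by \eqref{inv}. If $L$ is a field, choose $\alpha$ with $\alpha^n=x$, and consider the cocycle $\chi(\gamma)=\gamma(\alpha)/\alpha$ on the absolute Galois group $\Gamma_K$. By class field theory, we must show that $\chi$ is trivial on the image of the transfer from $\Gamma_K$ to $\Gamma_L$. Let $\rho\in\Gamma_K\smallsetminus\Gamma_L$ and $\gamma\in\Gamma_L$. Their transfers are $\rho^2$ and $\gamma\rho\gamma\rho^{-1}$. By \eqref{inv}, we have $\chi(\rho^2)=\chi(\rho)\rho(\chi(\rho))=1$ and $\chi(\rho\gamma\rho^{-1})=\chi(\gamma)^{-1}$. This proves (1).

For (4), it suffices to treat $n=2$ and $j=1$. Then
\[
(x,\s x)_L=(x,-\N_{L/K}x)_L=(\N_{L/K}x,-\N_{L/K}x)_K=1.\qedhere
\]
\end{proof}

\subsection{}\label{lifts}
By functoriality, $\beta(\s g,\s g')=\beta(g,g')^{-1}$. By Lemma \ref{hilbert}(1), $\beta$ is trivial on $H\times H$. Hence
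\[
\s(g,\zeta)=(\s g,\zeta^{-1})
\]
is an involution of $\w G$, and $h\mapsto(h,1)$ is a homomorphism on $H$. These homomorphisms are measurable, hence continuous. \emph{We identify $H$ with its image}, which is fixed pointwise by $\s$.

\begin{rema}
Condition \eqref{inv} is necessary for a splitting when $r\geq2$. Indeed, if the cover splits over $H$, then \eqref{comm} shows that $(\,,\,)_E$ is trivial on $F^\times\times F^\times$. The composite $K_2(E)\to K_2(F)\to K_2(E)$ of the transfer and the natural map is $1+\s$, so $\s$ inverts $\mu$.
\end{rema}

\subsection{}
If $g\in G$ commutes with $\s(g)$, then $g\s(g)\in H$. Define $q(g)\in\mu$ by
\[
\w g\,\s(\w g)=q(g)\cdot g\s(g).
\]
This does not depend on the lift. It is invariant under $H$-conjugation and equals $1$ on $H$.

Let $A$ be a $\s$-stable commutative $E$-subalgebra of $\Mat_r(E)$, and put $A_0=A^\s$. The definition gives $q(gg')=q(g)q(g')[g',\s g]$ on $A^\times$. Applying $\s$ to the definition gives $q(g)^2=[g,\s g]$. Hence
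\begin{equation}\label{quad}
q(g^j)=q(g)^{j^2}.
\end{equation}

\begin{prop}\label{sign}
Let $g\in A^\times$. If $[g,a]=1$ for all $a\in A_0^\times$, then $q(g)=1$.
\end{prop}

\begin{proof}
A unipotent element of $A^\times$ is an $n$th power in $A^\times$. Multiplying $g$ by it changes neither the hypothesis nor $q(g)$. We may thus assume that $A_0=\prod K_i$ is a product of fields. Write $F^r=\bigoplus K_i^{r_i}$, $L_i=K_i\otimes_FE$ and $g=(g_i)$. Put $e=(\det g)^b$. By \eqref{comm},
\[
[g,a]=\prod_i(e/g_i,a_i)_{L_i}^{r_i},\qquad a\in A^\times.
\]
By Lemma \ref{hilbert}(1) and (2), we get $g_i\in e\,y_i^{m_i}K_i^\times$, with $y_i\in L_i^\times$ and $m_i=n/\gcd(n,r_i)$. Taking determinants gives $e^{rb-1}\in F^\times E^{\times n}$. By Lemma \ref{hilbert}(2) again, $e\in z^mF^\times$, with $z\in E^\times$ and $m=n/\gcd(n,rb-1)$. Viewing $y_i$ in $A^\times$, we obtain
\[
g=a\,z^m\prod_iy_i^{m_i},\qquad a\in A_0^\times.
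\]
The hypothesis gives $[a,\s g]=1$, so $q(ga^{-1})=q(g)$. As $n$ divides $m_ir_i$, the lifts of $y_i^{m_i}$ are central in $\w{A^\times}$ by \eqref{comm}. Thus $q(g)=q(z)^{m^2}\prod_iq(y_i)^{m_i^2}$.

By \eqref{block}, we have $q(z)=(z,\s z)_E^{r(rb-1)/2}$. Since $n$ divides $m(rb-1)$, Lemma \ref{hilbert}(4) gives $q(z)^{m^2}=1$.

Next, $y_i$ is the product of $r_i$ commuting and $H$-conjugate elements $y_{ij}$, where $y_{ij}$ acts by $y_i$ on the $j$th copy of $L_i$ and trivially on the other summands. Putting $x=\N_{L_i/E}(y_i)$, we find
\[
q(y_i)=q(y_{i1})^{r_i}\,(x,\s x)_E^{\,br_i(r_i-1)/2}.
\]
Since $n$ divides $m_ir_i$, Lemma \ref{hilbert}(4) gives $q(y_i)^{m_i^2}=1$.
\end{proof}

\section{Multiplicity one}\label{secmult}

\subsection{}
We first apply the method of Gelfand and Kazhdan.

\begin{prop}\label{GK}
Let $M$ be a $\s$-stable Levi subgroup of $G$, and $\tau$ be an irreducible genuine unitary representation of $\w M$. Then $\Hom_{M^\s}(\tau,\CC)$ has dimension at most $1$. If it is non-zero, then $\tau^\s\simeq\tau^\vee$.
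\end{prop}

\begin{proof}
The anti-involution $x^\dagger=\s(x)^{-1}$ of $\w M$ preserves $M^\s$ and is the identity on $\mu$. We claim that every genuine $M^\s$-bi-invariant distribution on $\w M$ is $\dagger$-invariant.

Consider the action of $(M^\s\times M^\s\times\mu)\rtimes\langle\dagger\rangle$ on $\w M$. Let $\chi$ be a character of this group that is trivial on $M^\s\times M^\s$, faithful on $\mu$ and equal to $-1$ at $\dagger$. We must show that there is no non-zero $\chi$-equivariant distribution. The underlying action on $M$ is algebraic over $F$. By \cite[Theorems 6.9 and 6.15]{BZ}, it suffices to find in each stabilizer an element at which $\chi$ is a non-trivial root of unity.

Let $g_1\in M$ and $x=g_1\s(g_1)^{-1}$. Since $\s(x)=x^{-1}$, the algebra $A=E[x]$ is $\s$-stable, and $A^\times\subseteq M$. Choose $\lambda\in E^\times$ such that $g=\lambda+\s(\lambda)x$ is invertible. Then $g\s(g)^{-1}=x$, so $g\in g_1M^\s$. It is therefore enough to consider the stabilizer of $\w g$. If $[g,a]\neq1$ for some $a\in A_0^\times$, it contains an element $(a,a,\zeta)$ with $\zeta\neq1$. Otherwise $q(g)=1$ by Proposition \ref{sign}, that is, $\w g=g\s(g)\cdot\w g^\dagger$. The stabilizer then contains an element at which $\chi=-1$. This proves the claim.

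Suppose that $\Lambda$ is a non-zero invariant form on $\tau$. Since $\tau^\vee$ is the complex conjugate of $\tau$, it also has a non-zero invariant form $\Lambda'$, which we fix. For anti-genuine test functions on $\w M$, put $B(f_1,f_2)=\Lambda(\tau(f_1*f_2)\Lambda')$. The claim gives $B(f_1,f_2)=B(f_2^\dagger,f_1^\dagger)$. Thus $\dagger$ exchanges the kernels of the surjections $f\mapsto\Lambda\circ\tau(f)$ onto $\tau^\vee$ and $f\mapsto\tau(f)\Lambda'$ onto $\tau$. It follows that $\tau^\s\simeq\tau^\vee$. Moreover the first kernel does not depend on $\Lambda$, so $\Lambda$ is unique up to a scalar by Schur's lemma.
\end{proof}

\subsection{}\label{orbits}
We recall the orbit filtration of an induced representation (see \cite{JLR,Ma}). Let $P=MU$ be a parabolic subgroup of type $(r_1,\dots,r_k)$, and $\rho$ be a genuine representation of $\w M$ of finite length. The $(P,H)$-double cosets correspond to the symmetric matrices $(r_{ij})$ of non-negative integers with row sums $r_i$.

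Given such a matrix, conjugate $(P,M,\rho)$ so that the double coset becomes $PH$. We may then assume that there is a decomposition
\[
E^r=\bigoplus V_{ij},\qquad \s(V_{ij})=V_{ji},\qquad\dim V_{ij}=r_{ij},
\]
such that the blocks of $M$ are the $\bigoplus_jV_{ij}$. Put $M_*=\prod\GL(V_{ij})$. It is a Levi factor of the parabolic subgroup $M\cap\s(P)$ of $M$. Let $\rho_*$ be the corresponding normalized Jacquet module.

The group $P\cap H$ has Levi factor $M_*^\s$, and its unipotent radical projects onto that of $M\cap\s(P)$. On $M_*^\s$, its modulus character is the square root of that of $(M\cap\s(P))U$. These facts do not involve the cover. Hence $i_P(\rho)|_H$ has a filtration indexed by the double cosets, and the subquotient $X$ attached to $(r_{ij})$ satisfies, by Shapiro's lemma,
\begin{equation}\label{shapiro}
\mathrm{Ext}^m_H(X,\CC)\simeq\mathrm{Ext}^m_{M_*^\s}(\rho_*,\CC),\qquad m\geq0.
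\end{equation}

\begin{lemm}\label{exponents}
Let $\rho=\tau\otimes\prod|\det_i|^{\lambda_i}$, with $\tau$ irreducible tempered and $\lambda_1\geq\dots\geq\lambda_k$ real. Suppose that $\Hom_H(X,\CC)\neq0$.
\begin{enumerate}
\item One has $\lambda_i+\lambda_j=0$ whenever $r_{ij}\neq0$.
\item If $\tau$ is square-integrable modulo the centre, then $M_*=M$.
\end{enumerate}
\end{lemm}

\begin{proof}
Some irreducible subquotient of $\rho_*$ has a non-zero $M_*^\s$-invariant form. Write the absolute value of its central character as $\prod|\det_{ij}|^{\lambda_i+\nu_{ij}}$, over the pairs with $r_{ij}\neq0$. The $n$th powers of central elements of $M_*^\s$ act trivially, so $\lambda_i+\nu_{ij}$ is antisymmetric in $(i,j)$.

By Casselman's criterion, the sums $s_{im}=\sum_{j\leq m}r_{ij}\nu_{ij}$ are non-negative, and $s_{ik}=0$. For any real $x_1\geq\dots\geq x_k$, summation by parts gives
\[
D(x):=\sum_{i,j}r_{ij}(x_i+x_j)\nu_{ij}=\sum_i\sum_{m<k}(x_m-x_{m+1})s_{im}\geq0.
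\]
By antisymmetry,
\[
0=\sum_{i,j}r_{ij}(\lambda_i+\lambda_j)(\lambda_i+\nu_{ij})=\frac12\sum_{i,j}r_{ij}(\lambda_i+\lambda_j)^2+D(\lambda).
\]
This proves (1). It follows that $\nu_{ij}$ is antisymmetric, so $D(x)=0$ for all $x$, and all $s_{im}$ vanish. In the square-integrable case, Casselman's criterion gives $s_{im}>0$ whenever $0<\sum_{j\leq m}r_{ij}<r_i$. So each row has a single non-zero entry, which proves (2).
\end{proof}

\subsection{}
We now prove Theorem \ref{A}. Suppose that $\pi$ is distinguished. Write it as the Langlands quotient of $i_P(\rho)$, with $\rho$ as in Lemma \ref{exponents} and $\lambda_1>\dots>\lambda_k$. By that lemma, only one double coset can contribute, and its matrix is antidiagonal. After conjugation, $M$ is $\s$-stable, $\s(P)$ is the opposite parabolic subgroup $\overline P$, and $\s(\lambda)=-\lambda$. Hence
\[
m(\pi)\leq m(i_P(\rho))\leq\dim\Hom_{M^\s}(\tau,\CC)\leq1
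\]
by Proposition \ref{GK}, which also gives $\tau^\s\simeq\tau^\vee$. The Langlands data of $\pi^\s$ are thus $(\overline P,\tau^\vee,-\lambda)$. These are the Langlands data of $\pi^\vee$. \qed

\begin{rema}
Every character $\chi$ of $H$ extends to $G$, so we also have $\dim\Hom_H(\pi,\chi)\leq1$. In particular, multiplicity one holds for any splitting of the cover over $H$.
\end{rema}

\section{An integral formula for the multiplicity}\label{secint}

Fix a uniformizer $\varpi$ of $F$. A bar over a subgroup of $G$ containing $\varpi^n$ now denotes its quotient by $\varpi^{n\ZZ}$. In this section, $\pi$ is a genuine discrete series representation on which $\varpi^n\in Z_0$ acts trivially. It is then unitary. Our aim is the following theorem, which is due to Beuzart-Plessis \cite{BP} for $n=1$.

\begin{theo}\label{formula}
One has
\[
m(\pi)=\sum_{T_0}|W(H,T_0)|^{-1}\int_{\overline T_0}\Delta(t)\,\Theta_\pi(t)\,dt.
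\]
Here $T_0$ runs over the conjugacy classes of elliptic maximal tori of $H$, the group $W(H,T_0)$ is the Weyl group, and $\overline T_0$ has total mass $1$.
\end{theo}

\subsection{}
We begin with the wavefront lemma (compare \cite[\S5.3]{SV}), which will be used again in Section \ref{secstd}.

\begin{lemm}\label{wave}
There is an open subset $G^+$ of $G$, left invariant under $\GL_r(\mathcal O_F)$, such that $G=HG^+$ and the following holds. For each compact open subgroup $C$ of $\w G$, there is another one $C'$ such that $C'g\subseteq HgC$ for all $g\in\w{G^+}$.
\end{lemm}

\begin{proof}
By the polar decomposition \cite{BO}, we have $G=H\mathscr A\Omega$. Here $\Omega$ is compact, and may be taken open, and $\mathscr A$ is a finite union of $F$-split tori on which $\s$ acts by inversion. Put $G^+=\GL_r(\mathcal O_F)\mathscr A\Omega$. By compactness, it suffices to treat the elements $a$ of one of these tori $A$.

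Let $M$ be the centralizer of $A$. We may restrict $a$ to one of finitely many closed chambers. There is then a parabolic subgroup $P=MU$, opposite to $\s(P)$, such that $U$ has arbitrarily small compact open subgroups $U_1$ with $a^{-1}U_1a\subseteq U_1$. The $n$th powers in $M$ form a neighbourhood of $1$, and their lifts commute with $\w A$. So $\w A$ centralizes every small enough compact open subgroup $M_1$ of $\w M$. Take $M_1$ and $U_1$ inside $C$. As $HP$ is open in $G$, the set $HM_1U_1$ contains a compact open subgroup $C'$ of $\w G$. Then $C'\w a\subseteq H\w aC$.
\end{proof}

\subsection{}\label{estimates}
We write $\|\cdot\|$ for the maximum norm on the exterior powers of $E^r$ and on their endomorphisms. Put $l(g)=1+\log(\|g\|\|g^{-1}\|)$, and let $\Xi$ be Harish-Chandra's function on $G$.

A matrix coefficient $f$ of $\pi$ satisfies $|f|\ll\Xi\,l^{-m}$ for all $m$. It is a cusp form: $\int_Uf(xuy)\,du=0$ for all $x,y\in\w G$ and every proper parabolic subgroup with unipotent radical $U$. Since $|f|$ is a function on $\overline G$, the following estimates for the linear group apply to it.
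\begin{itemize}
\item[(a)] Functions with this decay are integrable on $\overline H$ \cite{GO}, and the decay is preserved by convolution \cite{Wa}.
\item[(b)] Let $T$ be a maximal torus of $G$, and put $l_T(g)=\inf_{a\in T}l(ag)$. For all $m,m'\geq0$ and all regular $t\in T$,
\[
\Delta(t)\int_{T\backslash G}|f(g^{-1}tg)|\,l_T(g)^m\,dg\ll(1+|\log\Delta(t)|)^m\,l(t)^{-m'}.
\]
\end{itemize}
Estimate (b) follows from the boundedness of the normalized orbital integrals of $\Xi\,l^{-m}$ for large $m$ \cite{Cl}, together with $l(t)\ll l(g^{-1}tg)$ and $l_T(g)\ll l(g^{-1}tg)(1+|\log\Delta(t)|)$ (see \cite[(1.2.2)]{BP}).

\subsection{}
Fix a unit vector $v$ of $\pi$. If $\pi$ has a non-zero invariant form $\Lambda$, choose $v$ with $\Lambda(v)\neq0$. Let $d_\pi$ be the formal degree for our measure on $\overline G$, and put $f(g)=d_\pi\langle gv,v\rangle$.

\begin{lemm}\label{spectral}
One has $m(\pi)=\int_{H\backslash G}\int_{\overline H}f(x^{-1}hx)\,dh\,dx$, and the outer integral converges absolutely.
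\end{lemm}

\begin{proof}
The form $B(u,u')=\int_{\overline H}\langle hu,u'\rangle\,dh$ is $H$-invariant in each variable, and the inner integral is $d_\pi B(xv,xv)$. If $m(\pi)=0$, then $B=0$. Otherwise, Theorem \ref{A} gives $B(u,u')=\gamma\Lambda(u)\overline{\Lambda(u')}$ for some $\gamma\in\CC$.

By Lemma \ref{wave}, the function $g\mapsto\Lambda(gv)$ agrees on $\w{G^+}$ with a matrix coefficient of $\pi$. Every $H$-coset meets $G^+$ in a set containing a $\GL_r(\mathcal O_F)$-coset, so $|\Lambda(xv)|$ is square-integrable on $H\backslash G$. The same holds for $x\mapsto\int_{\overline H}|f(hx)|\,dh$, whose squared norm is the integral of $|f|*|f|$ over $\overline H$. The following integrals therefore converge absolutely, and Schur orthogonality gives
\[
d_\pi^{-1}\Lambda(v)=\int_{\overline G}\Lambda(gv)\langle v,gv\rangle\,dg=\gamma\,\Lambda(v)\int_{H\backslash G}|\Lambda(xv)|^2\,dx.
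\]
Thus $\int_{H\backslash G}d_\pi B(xv,xv)\,dx=1$.
\end{proof}

For $x\in G$, put $\alpha_j(x)=\log\|{\wedge^jx}\|$. For an integer $N\geq1$, put $w_j=Nj(r-j)$. Let $\kappa_N$ be the characteristic function of the set of $g\in G$ such that
\[
\alpha_j(g^{-1}\s(g))\leq w_j,\qquad 0\leq j\leq r.
\]
It is a compactly supported function on $H\backslash G$, and it tends pointwise to $1$. By Lemma \ref{spectral} and the Weyl integration formula,
\begin{equation}\label{weyl}
m(\pi)=\lim_{N\to\infty}\sum_{T_0}|W(H,T_0)|^{-1}\int_{\overline T_0}\Delta(t)\,J(t,\kappa_N)\,dt.
\end{equation}
The sum is over all conjugacy classes of maximal tori of $H$, and
\[
J(t,\kappa)=\int_{T_0\backslash G}f_t(g)\,\kappa(g)\,dg,\qquad f_t(g)=f(g^{-1}tg).
\]

\subsection{}
Fix $T_0$, and let $T$ be its centralizer in $G$. Decompose $E^r=\bigoplus_{i\in I}V_i$ into simple $T$-modules. The involution $\s$ acts on $I$, and $T_0$ is elliptic if and only if there is a single orbit.

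For $S\subseteq I$, put $V_S=\bigoplus_{i\in S}V_i$ and $d_S=\dim V_S$. Let $U_S$ be the unipotent radical of the stabilizer of $V_S$. Choose generators $\mathbf e_i$ of the lines $\det V_i$ with $\mathbf e_{\s i}=\s(\mathbf e_i)$, and let $\mathbf e_S$ be their exterior product over $S$. Put
\[
h_S(g)=\log\|g^{-1}\mathbf e_S\|,\qquad \varphi_S=h_S+h_{I\smallsetminus\s S}-h_I.
\]
Two subsets are \emph{comparable} if one contains the other. If $S$ and $S_0$ are comparable, then $h_S$ is left $U_{S_0}$-invariant. Let $\Ss$ be the set of non-empty $S$ with $S\cap\s S=\varnothing$. If $S,S_0\in\Ss$ are comparable, then $S_0\subseteq I\smallsetminus\s S$, so $\varphi_S$ is left $U_{S_0}$-invariant too.

Let $\aa$ be the space of $\eta\in\RR^I$ with $\eta_{\s i}=-\eta_i$, and write $\eta(S)=\sum_{i\in S}\eta_i$. For $a\in T$, define $\eta^a\in\aa$ by $\eta^a_i=\log|\det(a^{-1}\s(a)|V_i)|$. The map $a\mapsto\eta^a$ is a proper homomorphism from $T_0\backslash T$ onto a lattice of $\aa$, and
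\begin{equation}\label{translate}
\varphi_S(ag)=\varphi_S(g)+\eta^a(S).
\end{equation}
For a function $y:\Ss\to\RR$, let $\kappa^y$ be the characteristic function of the set of $g$ with $\varphi_S(g)\leq y(S)$ for all $S\in\Ss$. Finally, put $w(S)=w_{d_S}$. One has
\begin{equation}\label{submod}
w(S)+w(S')-w(S\cup S')-w(S\cap S')=2N\,d_{S\smallsetminus S'}\,d_{S'\smallsetminus S}.
\end{equation}

\begin{lemm}\label{weights}
Let $\e>0$ be small enough, and suppose that $l_T(g)\leq\e N$.
\begin{enumerate}
\item One has $\kappa_N(g)=\kappa^w(g)$.
\item Let $|y-w|\leq\e N$ on $\Ss$, and let $S_0\in\Ss$ satisfy $\varphi_{S_0}(g)\geq w(S_0)-\e N$. If $\varphi_S(g)\leq y(S)$ for all $S\in\Ss$ comparable with $S_0$, then $\kappa^y(g)=1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $g=ag_0$ with $a\in T$ and $l(g_0)\leq\e N$, and put $\eta=\eta^a$. Then $\varphi_S(g)=\eta(S)+O(\e N)$. Here and below, the constants in $O(\cdot)$ depend only on $T$.

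(1) Put $a'=a^{-1}\s(a)$ and $x=g^{-1}\s(g)=g_0^{-1}a'\s(g_0)$. List the slopes $\eta_i/\dim V_i$ in decreasing order, each with multiplicity $\dim V_i$. Let $\theta_j$ be the sum of the first $j$ of them. Then $\alpha_j(x)=\theta_j+O(\e N)$ and $\eta(S)\leq\theta_{d_S}$. Also $\alpha_{r-j}(x)=\alpha_j(x)$, since $x^{-1}=\s(x)$.

Suppose that $1\leq j\leq r/2$, and that $\theta_j-w_j$ is within $O(\e N)$ of its maximum over $0\leq j\leq r$. The second differences of $(w_j)$ equal $-2N$, so the $j$th slope exceeds the next one by at least $N$. The first $j$ slopes thus come from a set $S_j$. It belongs to $\Ss$, because the list of slopes is symmetric about $0$. Any other $S$ with $d_S=j$ satisfies $\eta(S)\leq\theta_j-N$. If $p_j$ denotes the projector of $\wedge^jE^r$ onto $\det V_{S_j}$ defined by the $V_i$, then
\[
\wedge^ja'=\det(a'|V_{S_j})\,\bigl(p_j+O(\exp(-N))\bigr).
\]
The operator $g_0^{-1}p_j\s(g_0)$ has rank one, and its norm is
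\[
\frac{\|g_0^{-1}\mathbf e_{S_j}\|\cdot\|\s(g_0)^{-1}\mathbf e_{I\smallsetminus S_j}\|}{\|\s(g_0)^{-1}\mathbf e_I\|}=\exp\varphi_{S_j}(g_0)=\exp O(\e N).
\]
The error term contributes at most $\exp(-N+O(\e N))$. By the ultrametric inequality, $\alpha_j(x)=\varphi_{S_j}(g)$.

Let $m_1\geq0$ be the maximum of $\alpha_j(x)-w_j$. Let $m_2$ be the maximum of $0$ and of the $\varphi_S(g)-w(S)$ for $S\in\Ss$. If $m_1>0$, apply the above to a $j\leq r/2$ at which $m_1$ is attained. This gives $m_1\leq m_2$, an inequality that is trivial if $m_1=0$. If $m_2>0$ is attained at $S$, the above then applies to $j=d_S$. Moreover $\eta(S)\geq\theta_j-O(\e N)$, so $S=S_j$ and $m_2\leq m_1$. Hence $m_1=m_2$, which proves (1).

(2) Let $S\in\Ss$ be incomparable with $S_0$. Put $A=S\cap S_0$, $B=\s S\cap S_0$ and $C=S\smallsetminus(S_0\cup\s S_0)$. The sets $A$, $S_0\smallsetminus B$ and $S_0\cup C$ lie in $\Ss\cup\{\varnothing\}$ and are comparable with $S_0$. Using \eqref{submod}, we get
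\begin{align*}
\eta(S)&=\eta(A)+\eta(S_0\cup C)+\eta(S_0\smallsetminus B)-2\eta(S_0)\\
&\leq w(A\cup C)-2N\,d_{S_0\smallsetminus A}\,d_C-\bigl(w(S_0)-w(S_0\smallsetminus B)\bigr)+O(\e N).
\end{align*}
Either $B\neq\varnothing$, or both $C$ and $S_0\smallsetminus A$ are non-empty. Since $w_j-w_{j-1}\geq N$ for $j\leq r/2$, the right side is at most $w(S)-N+O(\e N)$. Hence $\varphi_S(g)\leq y(S)$.
\end{proof}

\subsection{}
Fix a small enough $\e$. Let $\mathscr T$ be the set of regular elements of $\w T$ that commute with $T_0$. It is open in $\w T$ and contains the regular elements of $T_0$. The integral $J(t,\kappa)$ makes sense for all $t\in\mathscr T$. Put
\[
O_m(t)=\int_{T\backslash G}|f_t|\,l_T^m,\qquad R_N(t)=\int_{\{l_T>\e N\}\subseteq T\backslash G}|f_t|\,l_T^r.
\]
Call a function $\kappa$ on $T_0\backslash G$ \emph{moderate} if $\int_{T_0\backslash T}|\kappa(ag)|\,da\ll(N+l_T(g))^r$, with a constant independent of $N$. The function $\kappa_N$ is moderate, and so is $\kappa^y$ if $|y-w|\leq\e N$. Indeed, for $ag$ in their support, one has $|\eta^a_i|\ll N+l(g)$ for all $i$. We shall use two principles.
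\begin{itemize}
\item[(P1)] If two moderate functions $\kappa,\kappa'$ agree where $l_T\leq\e N$, then $|J(t,\kappa)-J(t,\kappa')|\ll R_N(t)$.
\item[(P2)] If $\kappa$ is moderate and left $U_S$-invariant for some $S\neq\varnothing,I$, then $J(t,\kappa)=0$.
\end{itemize}
The first is immediate. For the second, $u\mapsto t^{-1}u^{-1}tu$ is a bijection of $U_S$ with constant Jacobian. As $f$ is a cusp form, $\int_{U_S}f_t(ug)\,du=0$.

\begin{prop}\label{limit}
For $t\in\mathscr T$, the sequence $J(t,\kappa_N)$ has a limit $J(t)$, and $|J(t,\kappa_N)|\ll O_{r+1}(t)$. If $|y-w|\leq\e N$, then
\[
|J(t,\kappa^y)-J(t)|\ll N^{-1}O_{r+2}(t).
\]
\end{prop}

\begin{proof}
Let $y,y'$ be within $\e N$ of $w$. Suppose first that they differ only at $S_0$, with $y'(S_0)<y(S_0)$. Let $\psi$ be the characteristic function of the set where $\varphi_{S_0}>y'(S_0)$ and where $\varphi_S\leq y(S)$ for all $S\in\Ss$ comparable with $S_0$. It is left $U_{S_0}$-invariant.

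It is also moderate. Indeed, the conditions for $S_0$ and its one-element subsets bound the $\eta_i^a$ with $i\in S_0$. If $i\notin S_0\cup\s S_0$ and $\s i\neq i$, the conditions for $S_0\cup\{i\}$ and $S_0\cup\{\s i\}$ then bound $\eta_i^a$.

By Lemma \ref{weights}(2), we have $\psi=\kappa^y-\kappa^{y'}$ where $l_T\leq\e N$. So (P1) and (P2) give $|J(t,\kappa^y)-J(t,\kappa^{y'})|\ll R_N(t)$. Changing one value at a time, we get the same bound for all $y,y'$ within $\e N$ of $w$.

Replacing $N$ by $N+1$ changes $w$ by a bounded amount. With Lemma \ref{weights}(1), this gives $|J(t,\kappa_{N+1})-J(t,\kappa_N)|\ll R_N(t)$ for $N$ beyond a bound independent of $t$. For the smaller values of $N$, we have $|J(t,\kappa_N)|\ll O_r(t)$. The proposition follows, since $\sum_{N'\geq N}R_{N'}(t)$ is $\ll O_{r+1}(t)$ and also $\ll N^{-1}O_{r+2}(t)$.
\end{proof}

\subsection{}
We now compute the limit, beginning with the non-elliptic tori.

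\begin{prop}\label{nonell}
If $T_0$ is not elliptic, then $J(t)=0$ for all $t\in\mathscr T$.
\end{prop}

\begin{proof}
For $a\in T$, we have $f_t(ag)=\chi(a)f_t(g)$, where $\chi$ is the character given by the commutator with $t$. By \eqref{translate}, $J(t,\kappa^w)=\chi(a)J(t,\kappa^{w-\eta^a})$. Letting $N\to\infty$ gives $J(t)=\chi(a)J(t)$. So we may assume that $\chi$ is trivial.

Average $J(t,\kappa^{w-\eta})$ over $\eta$ in a bounded fundamental domain for the lattice of the $\eta^a$. By Proposition \ref{limit}, $J(t)$ is a constant multiple of $\lim_N\int_{T\backslash G}f_tv_N$, where $v_N(g)$ is the volume of
\[
\mathscr Q_g=\{\eta\in\aa:\ \eta(S)\leq w(S)-\varphi_S(g)\text{ for all }S\in\Ss\}.
\]
For $S\subseteq I$, put $z_g(S)=w(S)/2-h_S(g)+d_Sh_I(g)/r$. Suppose that $l_T(g)\leq\e N$. Then $z_g$ differs from $w/2$ by an additive function and $O(\e N)$, so it is strictly submodular by \eqref{submod}. Therefore
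\[
\mathscr P_g=\{\xi\in\RR^I:\ \xi(I)=0,\ \xi(S)\leq z_g(S)\text{ for all }S\subseteq I\}
\]
has the normal fan of the permutohedron. Its faces are obtained by imposing equality along a chain of proper non-empty subsets.

The map $\mathrm{pr}:\xi\mapsto(\xi_i-\xi_{\s i})_i$ sends $\mathscr P_g$ into $\mathscr Q_g$, because
\[
\mathrm{pr}(\xi)(S)=\xi(S)+\xi(I\smallsetminus\s S),\qquad z_g(S)+z_g(I\smallsetminus\s S)=w(S)-\varphi_S(g).
\]
Every linear form on $\aa$ is a non-negative combination of forms $\eta\mapsto\eta(S)$, with $S$ running over a chain in $\Ss$. These sets $S$ and the sets $I\smallsetminus\s S$ together form a chain. So the linear form has the same maximum on $\mathrm{pr}(\mathscr P_g)$ and on $\mathscr Q_g$. Thus $\mathrm{pr}(\mathscr P_g)=\mathscr Q_g$.

We now use the argument behind Arthur's descent formula \cite[\S7 and Appendix]{Ar1}. Maximize a fixed generic linear form on each fibre of $\mathscr P_g\to\mathscr Q_g$. This tiles $\mathscr Q_g$ by the images of certain faces of dimension $\dim\aa$, and the set of these faces depends only on the normal fan. Hence $v_N(g)$ is a fixed linear combination of their volumes.

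As $\s$ has at least two orbits on $I$, we have $\dim\aa<|I|-1$, so these faces are proper. Consider one of them, and let $S_0$ belong to its chain. Its volume is a polynomial of degree $\dim\aa$ in the $z_g(S)$ with $S$ comparable with $S_0$. This polynomial is unchanged when an additive function is added to $z_g$. It therefore defines, for all $g\in G$, a function that is left invariant under $T$ and $U_{S_0}$, and is $\ll(N+l_T(g))^r$. As in (P2), its integral against $f_t$ over $T\backslash G$ vanishes. As in (P1), we conclude that $|\int f_tv_N|\ll R_N(t)$, which tends to $0$.
\end{proof}

\begin{prop}\label{ell}
If $T_0$ is elliptic, then $J(t)=\Theta_\pi(t)$ for all $t\in\mathscr T$.
\end{prop}

\begin{proof}
We first construct moderate characteristic functions $\kappa'_N$ of compact subsets of $\overline G$. They will be left $\GL_r(\mathcal O_E)$-invariant, tend pointwise to $1$, and agree with $\kappa^w$ where $l_T\leq\e N$.

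If $|I|=1$, then $\kappa^w=1$ and $\overline T$ is compact, so the condition $l(g)\leq N$ will do. Otherwise $I=\{1,2\}$ with $\s1=2$, and $\varphi_{\{i\}}=2h_{\{i\}}-h_I$. We use the condition
\[
2\alpha_{r/2}(g^{-1})-2\log(\|\mathbf e_1\|/\|\mathbf e_I\|)-h_I(g)\leq w_{r/2}.
\]
Write $g=ag_0$ as in the proof of Lemma \ref{weights}. If $|\eta^a_1|\geq N/2$, the rank one approximation in that proof, applied to $a^{-1}$, shows that the left side equals $\max_i\varphi_{\{i\}}(g)$. If $|\eta^a_1|<N/2$, both quantities are less than $N\leq w_{r/2}$. So $\kappa'_N(g)=\kappa^w(g)$ in both cases.

The functions $J(t,\kappa'_N)=\int_{\overline G}f_t\kappa'_N$ are locally constant in $t$. By (P1), Proposition \ref{limit} and estimate (b), they converge to $J(t)$ uniformly on compact subsets of $\mathscr T$. In particular $J$ is continuous.

Let $\Omega$ be a compact open subset of $\mathscr T$. Let $\phi$ be the image of the probability measure on $\GL_r(\mathcal O_E)\times\Omega$ under $(x,t)\mapsto x^{-1}tx$. This map is a submersion, so $\phi$ is a smooth compactly supported measure on $\w G$. Schur orthogonality gives
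\[
\int_\Omega\Theta_\pi=\mathrm{tr}\,\pi(\phi)=d_\pi\int_{\overline G}\langle\pi(\phi)gv,gv\rangle\,dg=\lim_N\int_\Omega J(t,\kappa'_N)\,dt=\int_\Omega J.
\]
The third equality uses the left invariance of $\kappa'_N$. As $\Omega$ is arbitrary, the result follows.
\end{proof}

We can now prove Theorem \ref{formula}. By Proposition \ref{limit} and estimate (b), the integrand in \eqref{weyl} is $\ll(1+|\log\Delta(t)|)^{r+1}l(t)^{-m'}$, uniformly in $N$. This bound is integrable on $\overline T_0$ for large $m'$. We pass to the limit under the integral and apply Propositions \ref{nonell} and \ref{ell}. \qed

\section{Distinction and the Shimura lift}\label{secshim}

\subsection{}
We recall the character relation of \cite{FK}. For $t\in G$ such that $t^n$ is regular semisimple, put $t^*=u(t)\,\w t^{\,n}$. If $n$ is odd, then $u=1$. If $n$ is even, then $u$ is the class function with values in $\{\pm1\}$ introduced in \cite{KP2} and recalled in \cite[\S4]{FK}. We need only the shape of its definition.
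\begin{itemize}
\item If $E[t]$ is a field, then $u(t)$ is a product of quadratic Hilbert symbols of $E$ and $E[t]$. Their entries are universal rational expressions in $t$ and the coefficients of its characteristic polynomial.
\item If $t=\diag(t_1,t_2)$, then $u(t)$ is the product of $u(t_1)u(t_2)$ and the quadratic Hilbert symbol of $\det t_1$ and $\det t_2$.
\end{itemize}

Let $\pi$ be a genuine discrete series representation of $\w G$. Its Shimura lift \cite[\S26]{FK} (see also \cite{Zou}) is the discrete series representation $\Pi$ of $G$ such that, for every maximal torus $T$ and every regular $x\in\w T$,
\begin{equation}\label{FK}
\Delta(x)\,\Theta_\pi(x)=\mathsf c\sum_{\substack{t\in T/E^\times\\ x\in t^*\w Z}}\omega_\pi\bigl(x(t^*)^{-1}\bigr)\,\Delta(t)\,\Theta_\Pi(t).
\end{equation}
Here $\mathsf c$ is a non-zero constant independent of $T$ and $x$. The central characters are matched so that each term depends only on $tE^\times$. In particular $\omega_\Pi(a)=\omega_\pi(a^n)$ for $a\in F^\times$.

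\subsection{}
Let $K\subseteq\Mat_r(F)$ be a field of degree $r$ over $F$, and put $L=K\otimes_FE$. The elliptic maximal tori of $H$ are the groups $K^\times$ of this form.

\begin{lemm}\label{roots}
\begin{enumerate}
\item If $t\in K^\times$ and $t^n$ is regular, then $t^*$ is the element $t^n$ of $H$.
\item If $t\in L^\times$ and $t^n\in K^\times Z$, then $t\in K^\times E^\times$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We must show that $u(t)=1$. If $L$ is a field, the entries of the symbols lie in $F$ or $K$, and Lemma \ref{hilbert}(1) applies with $n=2$. Otherwise $t$ is conjugate to some $\diag(t_1,\s t_1)$. Then $u(\s t_1)=u(t_1)$, and the remaining symbol is trivial by Lemma \ref{hilbert}(4).

(2) Let $z\in Z$ be such that $t^nz\in K^\times$. Then $\partial(t)^n\partial(z)=1$. Taking determinants shows that $\partial(z)^r$ is an $n$th power in $\partial(E^\times)$. So is $\partial(z)^{rb-1}$, by the definition of $Z$. Hence $\partial(z)=\partial(e)^n$ for some $e\in E^\times$, and $\partial(te)^n=1$. By Lemma \ref{hilbert}(3), $\partial(te)$ lies in $\mu\subseteq\partial(E^\times)$. Thus $t\in K^\times E^\times$.
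\end{proof}

\subsection{}
We now prove Theorem \ref{B}. The condition on $Z_0$ is clearly necessary, so assume that it holds. Then $\omega_\Pi$ is trivial on $F^\times$. Consider the homomorphism of compact groups
\[
\psi:K^\times/F^\times\to K^\times/Z_0,\qquad t\mapsto t^n.
\]
By \eqref{FK} and Lemma \ref{roots}, for regular $x\in K^\times$,
\[
\Delta(x)\,\Theta_\pi(x)=\mathsf c\sum_{\psi(t)=x}\Delta(t)\,\Theta_\Pi(t).
\]
Integrating against the probability measures gives
\[
\int_{K^\times/Z_0}\Delta\,\Theta_\pi=\mathsf c\,\frac{|\ker\psi|}{|\mathrm{coker}\,\psi|}\int_{K^\times/F^\times}\Delta\,\Theta_\Pi.
\]
The composite of $\psi$ with the projection onto $K^\times/F^\times$ is the $n$th power map of a compact abelian $F$-analytic group of dimension $r-1$. The ratio above is therefore $|n|_F^{r-1}/[F^\times:Z_0]$, which does not depend on $K$.

Apply Theorem \ref{formula} to $\pi$, and to $\Pi$ with $n=1$. We find that $m(\pi)$ is a non-zero constant times $m(\Pi)$. So $\pi$ is distinguished if and only if $\Pi$ is. The reformulation in terms of the parameter of $\Pi$ is the result of \cite{Ka,AKT,AR} recalled in the introduction. \qed

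\begin{coro}\label{twist}
Let $\pi$ be a genuine discrete series representation, with Shimura lift $\Pi$. Some twist of $\pi$ by a character of order dividing $n$ is distinguished if and only if $\Pi$ is distinguished and $F^\times\cap E^{\times n}$ acts trivially on $\pi$.
\end{coro}

\begin{proof}
By \eqref{FK}, all these twists have lift $\Pi$. One of them is trivial on $Z_0$ if and only if $\omega_\pi$ is trivial on $\{z\in Z_0:z^r\in E^{\times n}\}$. Since $r$ and $rb-1$ are coprime, this group is $F^\times\cap E^{\times n}$.
\end{proof}

\section{Distinguished standard modules}\label{secstd}

\subsection{}\label{components}
Let $M=G_1\times\dots\times G_k$ be a Levi subgroup, with $G_i=\GL(V_i)$ and $\dim V_i=r_i$. By \eqref{comm} and continuity, $[x,y]=(\det x,\det y)_E^b$ for $x\in G_i$, $y\in G_j$ and $i\neq j$. Likewise, for $z$ central in $M$ and $m\in M$,
\begin{equation}\label{commM}
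[z,m]=\prod_i\bigl(z_i,\,(\det m)^{br_i}/\det m_i\bigr)_E.
\end{equation}
Conjugating $G_i$ into the upper left corner identifies $\w G_i$ with the cover of $\GL_{r_i}(E)$ with the same $n$ and $c$. Two such identifications differ by an inner automorphism and a $\mu$-valued character. If $M$ is $\s$-stable, we choose them compatibly with $\s$, conjugating by an element of $H$ when $\s(V_i)=V_i$.

We use the Clifford theory underlying the metaplectic tensor product (see \cite{KLZ} and its references). Put $G_i^\sharp=\{g\in G_i:\det g\in E^{\times n}\}$ and $M^\sharp=\prod G_i^\sharp$. The group $\w{G_i^\sharp}$ commutes with $\w G_j$ for $j\neq i$.

Let $\delta$ be an irreducible genuine representation of $\w M$. Its restriction to $\w{M^\sharp}$ is semisimple of finite length. Its constituents are the $\rho_1\otimes\dots\otimes\rho_k$, where each $\rho_i$ runs independently over one $G_i$-orbit of irreducible representations of $\w{G_i^\sharp}$. The \emph{component} $\delta_i$ is any irreducible representation of $\w G_i$ lying over this orbit. It is unique up to $\sim$, and it is a discrete series representation if $\delta$ is.

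\begin{prop}\label{levi}
Suppose that $\s(V_i)=V_{\iota(i)}$ for an involution $\iota$. Then $\Hom_{M^\s}(\delta,\CC)\neq0$ if and only if $Z_0$ acts trivially on $\delta$ and conditions {\rm(1)} and {\rm(2)} of Theorem \ref{C} hold for $\iota$.
\end{prop}

\begin{proof}
We may assume that $Z_0$ acts trivially. Put $H^\sharp=M^\s\cap M^\sharp$. We first show that, if $\delta$ has a non-zero $H^\sharp$-invariant form, then it has a non-zero $M^\s$-invariant form.

The finite abelian group $M^\s/Z_0H^\sharp$ acts on the $H^\sharp$-invariant forms. Let $\Lambda$ be an eigenvector. For $z$ central in $M$, replacing $\Lambda$ by $\Lambda\circ\delta(\w z)$ multiplies the eigencharacter by $[z,\cdot]$. So it suffices to show that the common kernel of these characters on $M^\s$ is contained in $Z_0H^\sharp$. Let $m$ be in this kernel, and put $e=(\det m)^b\in F^\times$. By \eqref{commM}, we have $\det m_i\in e^{r_i}E^{\times n}$ for all $i$, that is, $e^{-1}m\in H^\sharp$. Taking the product over $i$ gives $e\in e^{rb}E^{\times n}$. So $e\in Z_0$, as required.

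It remains to decide when some $\rho_1\otimes\dots\otimes\rho_k$ has a non-zero $H^\sharp$-invariant form. The group $H^\sharp$ is a product over the orbits of $\iota$, which we treat one at a time.

Suppose that $\iota(i)=i$. The factor is $G_i^\s\cap G_i^\sharp$. Every character of $G_i^\s$ trivial on this subgroup extends to a character of $G_i/G_i^\sharp$. So $\delta_i$ has a non-zero form invariant under this factor if and only if (2) holds.

Suppose that $\iota(i)\neq i$. The factor is $\{g\s(g):g\in G_i^\sharp\}$. Since $\w{G_i^\sharp}$ commutes with its image under $\s$, the function $q$ is a character of $G_i^\sharp$. This group is generated by the $n$th powers of elements of $G_i$, so $q$ is trivial on it by \eqref{quad}. The factor therefore consists of the $\w g\,\s(\w g)$. Thus $\rho_i\otimes\rho_{\iota(i)}$ has a non-zero invariant form if and only if $\rho_{\iota(i)}\circ\s\simeq\rho_i^\vee$. Such constituents exist if and only if (1) holds.
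\end{proof}

\subsection{}
We now prove Theorem \ref{C}. The conditions are necessary by \eqref{shapiro}, Lemma \ref{exponents}(2) and Proposition \ref{levi}.

Conversely, suppose that they hold. After conjugation, we may assume that $\s(V_i)=V_{\iota(i)}$. By Proposition \ref{levi}, $\delta$ has a non-zero $M^\s$-invariant form. The real exponents satisfy $\lambda_{\iota(i)}=-\lambda_i$.

From each of the $m$ two-element orbits of $\iota$, choose an index with non-negative exponent. Order the blocks as follows: first the chosen ones, by non-increasing exponent; then those fixed by $\iota$; then the partners of the chosen ones, in reverse order. This differs from the original order only by permuting blocks with equal exponents. Unitary induction does not depend on the parabolic subgroup, so we may assume that $P$ is defined by this order.

Let $P_1=M_1U_1$ be obtained from $P$ by merging the fixed blocks, and let $\tau$ be the representation of $\w M_1$ induced from $\delta$. The group $P\cap M_1$ is $\s$-stable. Integration over the closed orbit $(P\cap M_1)^\s\backslash M_1^\s$ gives a non-zero $M_1^\s$-invariant form on $\tau$. Moreover $\s(P_1)$ is opposite to $P_1$. Theorem \ref{C} thus follows from the next lemma. For linear groups, it is a consequence of a theorem of Blanc and Delorme \cite{BlD}.

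\begin{lemm}
The representation $i_{P_1}(\tau)$ is distinguished.
\end{lemm}

\begin{proof}
Put $R=\CC[z_1^{\pm1},\dots,z_m^{\pm1}]$. Twist $\tau$ by the $R$-valued character equal to $z_j^{\mathrm{val}\circ\det}$ on the $j$th chosen block and to $z_j^{-\mathrm{val}\circ\det}$ on its partner. This character is trivial on $M_1^\s$. Let $\Sigma$ be the induced $R[\w G]$-module, and $\Sigma_z$ be its specialization at $z\in(\CC^\times)^m$. We show that every $\Sigma_z$ is distinguished.

Consider the filtration of paragraph \ref{orbits}. The subrepresentation attached to the open double coset has a non-zero invariant form for all $z$. Any other double coset has a non-zero entry $r_{ij}$ off the antidiagonal. The element acting by $\varpi^n$ on $V_{ij}+V_{ji}$, and trivially on the other summands, is central in $M_*^\s$. Its eigenvalues on the Jacquet module are finitely many constants times a non-constant monomial in $z$. For $z$ in a dense Zariski open set, they all differ from $1$, and all the groups \eqref{shapiro} vanish. For such $z$, the form on the open double coset extends to $\Sigma_z$.

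The module $\Sigma$ lies in a single Bernstein component, so it is generated by its vectors fixed by some compact open subgroup $C$. Let $C'$ be given by Lemma \ref{wave}. For $v\in\Sigma^C$ and $g\in\w{G^+}$, the vector $gv$ and its average over $C'$ have the same image in the coinvariants $\Sigma_H$. As $G=HG^+$, it follows that $\Sigma_H$ is a quotient of $\Sigma^{C'}$. It is thus a finitely generated $R$-module, and its support is Zariski closed. Its fibre at $z$ is $(\Sigma_z)_H$, which is non-zero on a dense set. So all its fibres are non-zero.
\end{proof}

\begin{rema}\label{counter}
Take $n=r=2$ and $c=0$, and write $E=F(\sqrt\alpha)$. The cover of $\GL_1(E)$ is then $E^\times\times\mu$, and $Z_0=F^{\times2}\cup\alpha F^{\times2}$. Choose characters $\chi_1,\chi_2$ of $E^\times$, trivial on $F^{\times2}$, with $\chi_1(\alpha)=\chi_2(\alpha)=-1$ and $\chi_1^2\neq\chi_2^2$. The group $Z_0$ acts trivially on the principal series with components $\chi_1,\chi_2$. The principal series $\chi_1^2\times\chi_2^2$ of $G$, induced from their lifts, is distinguished. Yet neither condition of Theorem \ref{C} holds, so the genuine principal series is not distinguished.
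\end{rema}

\end{document}
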